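\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Scale-Local Interaction, Stochastic Quantization\\
and Non-Perturbative Wavelet Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euclidean theory of wavelet fields $\phi_a(b)$ with the
interaction $g(a)\phi_a^4(b)$, which is local in position $b$ and in scale $a$.
For $g=\lambda a^\nu$ it was known to be ultraviolet finite at one loop if
$\nu>d-2$. For band-limited wavelets we construct it non-perturbatively, in
infinite volume and without counterterms, for all $d$, $\nu$ and $\lambda>0$.
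The field is non-Gaussian and its short-distance dimension is
$\min\{(d-2)/2,(d+\nu)/4\}$. The limit is independent of the cutoff at every
coupling if the field is massive and $d-4<\nu<d$, and at weak coupling if
$\nu=d-4$. In these cases the perturbation series is Borel summable at small
$\lambda$. The massless theory with $\nu=d-4$ gives a line of non-Gaussian,
Euclidean and scale invariant measures in every dimension.
\end{abstract}

\section{Introduction}

A local interaction couples each scale to all smaller ones, and this is the
origin of ultraviolet (UV) divergences. In turbulence and in critical phenomena
one often assumes instead that only fluctuations of comparable size interact
directly. The continuous wavelet transform replaces a field $\phi(x)$ by fields
$\phi_a(b)$ labelled by position and resolution, so such an assumption can be
written into the action. Finite theories have been sought in this way along two
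lines.
\begin{itemize}
\item One keeps the local interaction and discards the internal scales smaller
than the scale of observation \cite{A07,A10,A16,AH}. The diagrams are finite at
finite resolution and diverge again when the resolution is removed.
\item One keeps all scales and makes the interaction local in scale:
\begin{equation}\label{S}
S[\phi]=\frac12\int\bigl[(\partial\phi)^2+m^2\phi^2\bigr]d^dx
+\frac1{4!}\int g(a)\,\phi_a^4(b)\,\frac{da\,d^db}{a}.
\end{equation}
This model was proposed by Altaisky \cite{A06}, who found that for
$g=\lambda a^\nu$ the one-loop correction is UV finite if $\nu>d-2$.
\end{itemize}

In the present paper we construct the theory \eqref{S}. We know of no earlier
result on its finiteness beyond one loop. Its behaviour is governed by the
dimensionless coupling
\begin{equation}\label{u}
u(a)=\frac{g(a)\,a^{4-d}}{(1+m^2a^2)^2}.
\end{equation}
We show that Euclidean invariant solutions exist for every locally bounded
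$g\ge0$ (Theorem~\ref{t1}), and we determine the size of the fluctuations at
each scale for arbitrarily strong coupling (Theorem~\ref{t2}). The main result is
that the cutoff measures converge whenever $u$ is small at the two ends of the
range of scales, however large it is in between (Theorem~\ref{t3}). Constant $u$
gives a line of fixed points (Theorem~\ref{t4}), and at weak coupling the Green
functions are the Borel sums of their Feynman series (Theorem~\ref{t5}).

Finiteness of diagrams does not by itself give convergence. The number of degrees
of freedom per unit volume grows as $a^{-d}$, so a region of the affine group has
a boundary comparable to its bulk, and a cutoff acts on a large number of modes.
We control its influence by a weighted estimate for the generator of stochastic
quantization.

\section{Wavelets and scale-dependent fields}

\subsection{Wavelet transform and hyperbolic geometry}

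Let $d\ge1$, $m\ge0$, and let $g\ge0$ be measurable and locally bounded on
$(0,\infty)$. We write $(f,h)$ for the scalar product in real $L^2(\R^d)$. Let
$\cD$ be the space of real functions whose Fourier transform is smooth and has
compact support in $\R^d\setminus\{0\}$. The basic wavelet $\psi\in\cD$ is
isotropic and normalized by $\int_0^\infty\tilde\psi(ak)^2da/a=1$. For a point
$z=(a,b)$ of the affine group $G$ put
\[
e_z(x)=a^{-d/2}\psi\Bigl(\frac{x-b}{a}\Bigr),\qquad
\phi_a(b)=a^{-d/2}(\phi,e_z),\qquad d\mu(z)=\frac{da\,d^db}{a^{d+1}}.
\]
The Plancherel formula gives the partition of unity
\begin{equation}\label{pu}
(f,h)=\int(f,e_z)(e_z,h)\,d\mu(z).
\end{equation}

The measure $\mu$ is the volume of the hyperbolic metric $(da^2+db^2)/a^2$. Let
$\rho=\rho(z,z')$ be the distance in this metric. Joining two points first at
constant $a$ and then at constant $b$, we get
\begin{equation}\label{dist}
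e^{\rho(z,z')}\le\frac{a}{a'}\Bigl(1+\frac{|b-b'|}{a}\Bigr)^2,\qquad a'\le a.
\end{equation}
A sphere of radius $\rho$ has area $O(e^{d\rho})$. Hence
$\int e^{-(d+1)\rho(z,z')}d\mu(z')$ is a finite constant, and by Schur's test the
kernel $e^{-(d+1)\rho}$ defines a bounded operator on $L^2(\mu)$.

Below, constants $c,C>0$ depend only on $d$, $\psi$ and the indicated indices,
unless stated otherwise.

\subsection{Dimensionless fields}

Put $\omega=(-\Delta+m^2)^{1/2}$ and $\omega_a=(a^{-2}+m^2)^{1/2}$. In the free
theory $\xi=\omega\phi$ is white noise. Define
\[
\chi_z=\omega_a\,\omega^{-1}e_z,\qquad \chi_z^*=\omega_a^{-1}\omega\,e_z,\qquad
X_z=\xi(\chi_z)=\omega_a\,a^{d/2}\phi_a(b).
\]
The action \eqref{S} becomes $\frac12\|\xi\|^2+\frac1{4!}\int uX_z^4\,d\mu$, with
$u$ given by \eqref{u}.

The Fourier transforms of $e_z$, $\chi_z$, $\chi_z^*$ have the form
$a^{d/2}e^{\imath kb}h(ak)$, where
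\[
h(q)=\tilde\psi(q)\bigl(t+(1-t)q^2\bigr)^{s},\qquad
s=0,\ -\tfrac12,\ \tfrac12,\qquad t=\frac{m^2a^2}{1+m^2a^2}.
\]
These symbols have a fixed compact support and uniformly bounded derivatives. In
particular $c\le\|\chi_z\|\le C$. The scalar product $K(z,z')$ of any two of
these functions vanishes unless $a/a'$ lies in a fixed compact interval.
Integration by parts in $k$ and \eqref{dist} then give
\begin{equation}\label{K}
|K(z,z')|\le C_n\,e^{-n\rho(z,z')}\qquad\text{for every }n.
\end{equation}
In the same way, the scalar products of a fixed $f\in\cD$ with
$e_z,\chi_z,\chi_z^*$ vanish outside a compact range of $a$ and decay faster than
any power of $|b|$. By \eqref{pu},
\begin{equation}\label{rep}
f=\int(f,\chi_z^*)\,\chi_z\,d\mu(z),\qquad f\in\cD.
\end{equation}

\subsection{Random fields with a cutoff}

A \emph{cutoff} is a measurable function $\theta:G\to[0,1]$ with compact support.
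It restricts both the volume and the range of scales. With $P_0$ the law of white
noise, set
\[
dP_\theta=Z_\theta^{-1}e^{-U_\theta}dP_0,\qquad
U_\theta=\frac1{4!}\int\theta\,u\,X_z^4\,d\mu.
\]
No Wick ordering or other subtraction is made. An \emph{observable} is a
polynomial $F$ in finitely many $\xi(f)$, $f\in\cD$, or equivalently in finitely
many $\phi(f)$. We write $\partial_hF$ for its derivative with respect to $\xi$
in the direction $h$, $\av{F}$ for an expectation and $\av{F;F'}$ for a
covariance.

Estimates will be derived in finite dimension. Split the support of $\theta$ into
finitely many cells of diameter at most $\delta\le1$. Let $\pi$ send each cell to
one of its points and be the identity elsewhere, and replace $X_z$ by $X_{\pi z}$
in $U_\theta$. Since $\chi_z$ is continuous in $z$, the new interaction tends to
$U_\theta$ in $L^1(P_0)$ as $\delta\to0$. It is non-negative, so the densities
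converge in every $L^p(P_0)$, $p<\infty$, and all expectations used below
converge. Take a finite-dimensional space $E\subset\cD$ containing the
$\chi_{\pi z}$ with $\theta(z)>0$ and the test functions in use. On $E$ the field
is a vector $x$ with density proportional to $e^{-H}$, where
\begin{equation}\label{H}
H(x)=\frac12\|x\|^2+\frac1{4!}\int\theta\,u\,(x,\chi_{\pi z})^4\,d\mu.
\end{equation}

We first bound the generating functional by an argument known from the theory of
uniformly convex potentials \cite{BL}. Since $(p+q)^4+(p-q)^4\ge2p^4+2q^4$,
\[
H(x+h)+H(x-h)\ge2H(x)+2H(h).
\]
Let $H^*(f)=\sup_h[(f,h)-H(h)]$ and $F_\pm(x)=e^{\pm(f,x)-H(x)}$. Then
\[
\sqrt{F_+(x+h)F_-(x-h)}\le e^{H^*(f)}e^{-H(x)}.
\]
The Pr\'ekopa--Leindler inequality gives
$(\int F_+\int F_-)^{1/2}\le e^{H^*(f)}\int e^{-H}$. As $H$ is even, this means
$\av{e^{\xi(f)}}\le e^{H^*(f)}$. Keeping only the quadratic part of $H$, we get
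\begin{equation}\label{gd}
\av{e^{\xi(f)}}\le e^{\|f\|^2/2}.
\end{equation}
We may instead keep only the quartic part and use
$jy-uy^4/24\le2|j|^{4/3}u^{-1/3}$. For $j\in L^1(\mu)$ and
$f=\int\theta j\chi_{\pi z}\,d\mu$ this gives
\begin{equation}\label{qd}
\av{e^{\xi(f)}}\le\exp\Bigl(2\int|j|^{4/3}u^{-1/3}\,d\mu\Bigr).
\end{equation}
Letting $\delta\to0$, we see that $P_\theta$ obeys \eqref{gd} for all $f\in L^2$,
and \eqref{qd} for $f=\int\theta j\chi_z\,d\mu$.

\section{Stochastic quantization}

\subsection{Langevin equation with coloured noise}

The Parisi--Wu process \cite{PW} for \eqref{H} is
$dx=-\nabla H\,d\tau+\sqrt2\,dB_\tau$. In terms of $\phi$ its noise has the
spectrum $2/(k^2+m^2)$, so it is scale-dependent, as in \cite{A06}. Here the drift
carries the same kernel as the noise, and therefore the equilibrium is the Gibbs
measure. The generator is $-\mathcal L$, where
$\mathcal L=-\nabla^2+\nabla H\cdot\nabla$. Its natural norm is
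\[
\|F\|_1^2=\av{F^2+\|\nabla F\|^2},
\]
and we call the corresponding Sobolev space $H^1$.

The Hessian
\[
H''=1+\frac12\int\theta\,u\,X_{\pi z}^2\;\chi_{\pi z}\otimes\chi_{\pi z}\,d\mu
\]
is unbounded, but it is controlled by this norm. Indeed, $H''\ge1$ implies the
logarithmic Sobolev inequality
$\operatorname{Ent}(F^2)\le2\av{\|\nabla F\|^2}$ \cite{BE}. For $\|f\|=1$,
integrating \eqref{gd} for $tf$ against a Gaussian weight in $t$ gives
$\av{e^{\xi(f)^2/4}}\le\sqrt2$. The entropy inequality
$\av{F^2Y}\le\operatorname{Ent}(F^2)+\av{F^2}\ln\av{e^Y}$ with $Y=\xi(f)^2/4$ then
yields, for any $f\in E$,
\begin{equation}\label{form}
\av{\xi(f)^2F^2}\le8\,\|f\|^2\,\|F\|_1^2.
\end{equation}

We use the Helffer--Sj\"ostrand representation \cite{HS,Hel}. For an observable
$F$, the vector field $v=\nabla\mathcal L^{-1}(F-\av F)$ has components in $H^1$
and solves $(\mathcal L+H'')v=\nabla F$. In weak form,
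\begin{equation}\label{HS}
\Bigl\langle\sum_i(\partial_iv,\partial_iv')+(v,H''v')\Bigr\rangle
=\av{(\nabla F,v')}
\end{equation}
for every $E$-valued $v'$ with components in $H^1$. All such $v'$ are allowed
because of \eqref{form}. For any observable $F'$,
\begin{equation}\label{cov}
\av{F;F'}=\av{(v,\nabla F')}.
\end{equation}

\subsection{Decay of correlations on the affine group}

On a lattice, decay of correlations follows from \eqref{HS} by inserting a weight
in the manner of Combes and Thomas \cite{CT,Hel}. Non-quadratic couplings were
treated by another method in \cite{AA}, under the assumption that a one-site
potential dominates them. We have no such potential, and our weight must grow
faster than the hyperbolic volume. We therefore choose a weight that is almost
constant on the scales where the coupling may be strong. For $L\ge1$ let
\[
w(z)=\Bigl[\Bigl(1+\frac{a^2+|b|^2}{L^2}\Bigr)\Bigl(1+\frac1{La}\Bigr)\Bigr]^{d+1},
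\qquad W=w^2,\qquad \eta(a)=\min\Bigl\{1,\frac{a+a^{-1}}{L}\Bigr\}.
\]
Then
\begin{equation}\label{wint}
\frac{d\mu}{w}=\Bigl(1+\frac{a^2+|b|^2}{L^2}\Bigr)^{-d-1}
\Bigl(a+\frac1L\Bigr)^{-d-1}da\,d^db
\end{equation}
is a finite measure.

The logarithms of the two factors in $w$ have hyperbolic gradients at most
$\min\{2,a/L\}$ and $\min\{1,1/(La)\}$. So the gradient of $\ln W$ is at most
$\gamma\eta$, where $\gamma=6d+6$. Along a geodesic of length $\rho$ the function
$\eta$ changes by at most a factor $e^\rho$. Hence
\begin{equation}\label{osc}
\frac{W(z')}{W(z)}\le e^{\gamma\rho},\qquad
\Bigl|\frac{W(z')}{W(z)}-1\Bigr|\le\gamma\,\eta(a)\,e^{(\gamma+2)\rho}.
\end{equation}

For an observable put $[F]_W^2=\int W\av{(\partial_{e_z}F)^2}\,d\mu$, and define
$[F]_{1/W}$ likewise. By \eqref{gd} both are bounded uniformly in the cutoff. With
$v$ as in \eqref{HS}, let
\[
V_z=(v,e_z),\qquad \cN^2=\int W(z)\,\|V_z\|_1^2\,d\mu(z).
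\]
The number $\cN$ is finite, since $E\subset\cD$ is finite-dimensional. Define an
operator $B$ on $E$ by $(f,Bh)=\int W(f,e_z)(e_z,h)\,d\mu$, and take $v'=Bv$ in
\eqref{HS}. We get
\begin{equation}\label{en}
\cN^2+\frac12\int\theta\,u\,
\av{X_{\pi z}^2\,(\chi_{\pi z},v)(\chi_{\pi z},Bv)}\,d\mu
=\int W\av{V_z\,\partial_{e_z}F}\,d\mu\le[F]_W\,\cN.
\end{equation}

To estimate the interaction term put $Y_z=(\chi_{\pi z},v)$. By \eqref{pu},
$(\chi_{\pi z},Bv)=W(z)(Y_z+R_z)$, where
\[
R_z=\int\Bigl(\frac{W(z')}{W(z)}-1\Bigr)(\chi_{\pi z},e_{z'})\,V_{z'}\,d\mu(z').
\]
Since $Y(Y+R)\ge-R^2/4$, the bound \eqref{form} shows that the second term in
\eqref{en} is at least
\[
-\frac18\int uW\av{X_{\pi z}^2R_z^2}\,d\mu\ \ge\ -C\int uW\|R_z\|_1^2\,d\mu.
\]
Next use \eqref{osc}, the bound $\rho(\pi z,z)\le1$, and \eqref{K} with
$n=2\gamma+d+3$. They give
\[
w(z)\|R_z\|_1\le C\eta(a)\int e^{-(d+1)\rho(z,z')}\,w(z')\|V_{z'}\|_1\,d\mu(z').
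\]
By Schur's test, \eqref{en} now implies
\[
\bigl(1-C_1\sup_a u\eta^2\bigr)\,\cN^2\le[F]_W\,\cN,
\]
where $C_1$ depends only on $d$ and $\psi$. Put $u_0=1/(2C_1)$. If
$\sup u\eta^2\le u_0$, then $\cN\le2[F]_W$. By \eqref{cov} and \eqref{pu},
\[
|\av{F;F'}|=\Bigl|\int\av{V_z\,\partial_{e_z}F'}\,d\mu\Bigr|\le\cN\,[F']_{1/W}.
\]
Letting $\delta\to0$, we obtain the following estimate.

\begin{lemma}\label{l1}
There is $u_0=u_0(d,\psi)>0$ such that, if $\sup_a u(a)\eta(a)^2\le u_0$ for some
$L$, then for all cutoffs and all observables
\[
|\av{F;F'}_\theta|\le2\,[F]_W\,[F']_{1/W}.
\]
\end{lemma}

\section{Euclidean field theory with scale-local interaction}

\subsection{Existence for arbitrary coupling}

Fix an orthonormal basis $(f_i)$ of $L^2$ and describe a random field by the law
of $(\xi(f_i))$ on $\R^{\mathbb N}$. Let $\cK$ be the set of even laws obeying
\eqref{gd} for finite combinations of the $f_i$. It is convex, metrizable and
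weakly compact. For these laws $f\mapsto\xi(f)$ extends to a bounded map from
$L^2$ to every $L^p$, with bounds uniform on $\cK$. Hence the expectations of
observables and of $e^{\xi(f)}$ are continuous on $\cK$.

Consider all limit points of sequences $P_{\theta_n}$ with $\theta_n\to1$
pointwise. Let $\cG\subset\cK$ be their closed convex hull, and call its elements
\emph{states}. The set $\cG$ is non-empty and compact.

Integration by parts gives the Schwinger--Dyson equations for $P_\theta$. For
$f\in\cD$ the function $u\cdot(\chi_z,f)$ is integrable. By dominated convergence
every limit point satisfies
\begin{equation}\label{SD}
\av{F\,\partial_fS}=\av{\partial_fF},\qquad
\partial_fS=\xi(f)+\frac16\int u\,(\chi_z,f)\,X_z^3\,d\mu.
\end{equation}
Also $\int\theta_nj\chi_z\,d\mu\to\int j\chi_z\,d\mu$ in $L^2$ for $j\in L^1(\mu)$,
so every limit point obeys \eqref{qd} with $f=\int j\chi_z\,d\mu$. Both properties
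are preserved by convex combinations and limits, so they hold for all states.

Euclidean motions act on $\cK$ by continuous affine maps. They permute the
measures $P_\theta$, and so they preserve $\cG$. By the Markov--Kakutani theorem
$\cG$ contains a translation invariant state. Its average over $O(d)$ is Euclidean
invariant.

\begin{theorem}\label{t1}
For every $d\ge1$, $m\ge0$ and locally bounded $g\ge0$, every sequence
$\theta_n\to1$ has a subsequence along which all Green functions converge. Every
state satisfies the bound \eqref{gd} and the unrenormalized Schwinger--Dyson
equations \eqref{SD}. A Euclidean invariant state exists.
\end{theorem}

\subsection{Fluctuations of a given scale}

Suppose now that $u>0$ and
\begin{equation}\label{slow}
|\ln u(a)-\ln u(a')|\le\kappa\,|\ln(a/a')|.
\end{equation}
For $g=\lambda a^\nu$ this holds with $\kappa=|\nu+4-d|+4$. In this subsection the
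constants may also depend on $\kappa$.

By \eqref{rep} we may apply \eqref{qd} to $f=t\chi_z$, with
$j(z')=t(\chi_z,\chi^*_{z'})$. Together with \eqref{K} and \eqref{slow} this gives
\[
\av{e^{tX_z}}\le\exp\bigl(C|t|^{4/3}u(a)^{-1/3}\bigr).
\]
By Chebyshev's inequality, $|X_z|>s$ has probability at most $2e^{-cu(a)s^4}$.
Combining this with \eqref{gd}, we get $\av{X_z^2}\le C\min\{1,u(a)^{-1/2}\}$.

For a lower bound apply \eqref{SD} to $F=\xi(f)$ and to $F=X_{z'}^3$. This gives
\[
\av{\xi(f)\,\partial_fS}=\|f\|^2,\qquad
\av{(\partial_fS)^2}=\|f\|^2+\frac12\int u(a')\,(\chi_{z'},f)^2\av{X_{z'}^2}\,d\mu(z').
\]
For $f=\chi_z$ the last expression is at most $C(1+u(a)^{1/2})$, by the upper
bound just proved, \eqref{K} and \eqref{slow}. The Cauchy--Schwarz inequality then
gives $\av{X_z^2}\ge c/(1+u(a)^{1/2})$.

A variable with positive variance and quartic tails is not Gaussian. The same test
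was used for $\phi^4_3$ in \cite{HaS}. Returning to $\phi_a(b)$, and writing
$\asymp$ for two-sided bounds, we have proved the following.

\begin{theorem}\label{t2}
Assume \eqref{slow}. In every state and for all $a,b$,
\[
\av{\phi_a^2(b)}\asymp\frac{a^{-d}}{a^{-2}+m^2+\sqrt{g(a)\,a^{-d}}},\qquad
\operatorname{Prob}\bigl(|\phi_a(b)|>s\bigr)\le2e^{-c\,g(a)a^ds^4}.
\]
The constants depend only on $d,\psi,\kappa$. No wavelet coefficient is Gaussian.
For fixed $m$ and $g=\lambda a^\nu$ with $\lambda>0$, as $a\to0$,
\[
\av{\phi_a^2(b)}\asymp a^{-2[\phi]},\qquad
[\phi]=\min\Bigl\{\frac{d-2}2,\ \frac{d+\nu}4\Bigr\},
\]
with constants that now also depend on $\lambda$.
\end{theorem}

So canonical short-distance behaviour ends exactly at $\nu=d-4$. The threshold
$\nu=d-2$ of \cite{A06} comes from the loop integral without the wavelet factors
of the two external legs. With these factors the one-loop self-energy is
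\[
\Sigma(p)=\frac12\int_0^\infty\frac{da}a\,g(a)\,\tilde\psi(ap)^2
\int\frac{\tilde\psi(ak)^2}{k^2+m^2}\frac{d^dk}{(2\pi)^d}
\ \asymp\ u\bigl(1/|p|\bigr)\,(p^2+m^2),
\]
which shows the same threshold $\nu=d-4$.

\subsection{Removal of the cutoff}

Suppose that
\begin{equation}\label{ends}
\limsup_{a\to0}u(a)<u_0,\qquad \limsup_{a\to\infty}u(a)<u_0.
\end{equation}
Then $u$ is bounded, and it exceeds $u_0$ only within a compact range of scales.
On that range $\eta\to0$ uniformly as $L\to\infty$. Hence Lemma~\ref{l1} applies
for some $L$. In this subsection the constants may also depend on $u$.

By \eqref{gd}, \eqref{K} and \eqref{osc},
\[
[X_z^4]_{1/W}^2=16\av{X_z^6}\int\frac{(\chi_z,e_{z'})^2}{W(z')}\,d\mu(z')
\le\frac C{W(z)}.
\]
Therefore $|\av{F;X_z^4}_\theta|\le C_F/w(z)$ for all $z$, uniformly in $\theta$.
Join two cutoffs by $\theta_t=(1-t)\theta+t\theta'$. Then
\[
\frac d{dt}\av F_{\theta_t}
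=-\frac1{4!}\int(\theta'-\theta)\,u\,\av{F;X_z^4}_{\theta_t}\,d\mu,
\]
and so
\begin{equation}\label{cauchy}
|\av F_\theta-\av F_{\theta'}|\le C_F\int|\theta-\theta'|\,\frac{d\mu}w.
\end{equation}
The measure \eqref{wint} is finite. Hence $\av F_{\theta_n}$ converges whenever
$\theta_n\to1$, and the limit does not depend on the sequence. By \eqref{gd} the
moments determine the law, so $\cG$ is a single point.

Letting $\theta'\to1$ in \eqref{cauchy} and integrating \eqref{wint} gives a rate
of convergence. Finally, let $F'_y$ be the translate of $F'$ by $y\in\R^d$. By
\eqref{osc}, $[F'_y]_{1/W}\le C_{F'}/w(1,y)$, so Lemma~\ref{l1} gives clustering.

\begin{theorem}\label{t3}
Assume \eqref{ends}. Then there is exactly one state. It is Euclidean invariant,
and $P_{\theta_n}$ converges to it, with all Green functions, for every sequence
$\theta_n\to1$. If $\theta=1$ on $\{A\le a\le R,\ |b|\le R\}$ with $A\le1\le R$,
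then
\[
|\av F_\theta-\av F|\le C_F\,(A+R^{-d-2}).
\]
Moreover $\av{F;F'_y}=O(|y|^{-2d-2})$ as $|y|\to\infty$.
\end{theorem}

For $g=\lambda a^\nu$ we have $u=\lambda a^{\nu+4-d}(1+m^2a^2)^{-2}$. Thus
Theorem~\ref{t3} applies in the following cases:
\begin{itemize}
\item $m>0$, $d-4<\nu<d$ and \emph{every} $\lambda>0$;
\item $m\ge0$, $\nu=d-4$ and $\lambda<u_0$;
\item $m\ge0$, $\nu>d-4$ and every $\lambda>0$, if the interaction is switched off
above some largest scale.
\end{itemize}
The one-loop integral of \cite{A06} is proportional to
$\int|k|^{-\nu}(k^2+m^2)^{-1}d^dk$. For $m>0$ it converges at both ends only when
$d-2<\nu<d$, so the first case contains that whole range. The second case includes
a constant coupling in four dimensions.

\subsection{A line of fixed points}

Non-Gaussian fixed points of the renormalization group have been constructed for
long-range and hierarchical models, for example in \cite{BMS,ACG}. There they are
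isolated and require a tuning of the mass. In the theory \eqref{S} they form a line
and no tuning is needed.

Let $m=0$ and $g=\lambda a^{d-4}$, so that $u\equiv\lambda$. The dilations
$\phi(x)\mapsto s^{(d-2)/2}\phi(sx)$ act orthogonally on $\xi$ and permute the
measures $P_\theta$. They preserve the compact convex set of translation invariant
states. A second use of the Markov--Kakutani theorem, followed by averaging over
$O(d)$, gives a state invariant under all motions and dilations. The covariance of
$\xi$ in such a state is a bounded operator that commutes with these
transformations, so it is a constant $Z$. By Theorem~\ref{t2},
$Z\asymp(1+\lambda)^{-1/2}$.

The coupling cannot be absorbed into the normalization of the field. Suppose that
the law of $\xi$ is a state for $\lambda$ and that the law of $s\xi$ is a state for
$\lambda'$. Put $Q_f=\frac16\int(\chi_z,f)X_z^3\,d\mu$. By \eqref{SD},
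\[
\av{F\,(\xi(f)+\lambda Q_f)}=\av{\partial_fF}
=\av{F\,(s^2\xi(f)+\lambda's^4Q_f)}.
\]
If $\lambda's^4\ne\lambda$, eliminating $Q_f$ gives Wick's recursion for the
moments. The field would then be Gaussian, contrary to Theorem~\ref{t2}. Hence
$\lambda's^4=\lambda$, and taking $F=\xi(f)$ gives $s^2=1$ and $\lambda'=\lambda$.

\begin{theorem}\label{t4}
Let $d\ge1$, $m=0$ and $g=\lambda a^{d-4}$. For every $\lambda>0$ there is a
non-Gaussian state invariant under Euclidean motions and dilations. Its propagator
is $Z/k^2$ with $Z\asymp(1+\lambda)^{-1/2}$. States with different $\lambda$ are
distinct, even after a rescaling of the field. For $\lambda<u_0$ the state is
unique and clustering.
\end{theorem}

The interaction is not local in $x$, so there is no conflict with the triviality
of the ferromagnetic $\phi^4_4$ model \cite{ADC}.

\subsection{Perturbation theory}

Let $u=\lambda u_1$ with $0\le u_1\le1$. We first estimate the remainder of the
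Feynman series by iterating the Schwinger--Dyson equations, as was done for
$\phi^4_2$ in \cite{SZZ}. Put $M(z_1,\dots,z_{2p})=\av{X_{z_1}\cdots X_{z_{2p}}}$.
Equation \eqref{SD} with $f=\chi_{z_1}$ reads
\begin{multline*}
M(z_1,\dots,z_{2p})=\sum_{i=2}^{2p}(\chi_{z_1},\chi_{z_i})\,
M(z_2,\dots,\widehat{z_i},\dots,z_{2p})\\
-\frac\lambda6\int u_1\,(\chi_{z_1},\chi_z)\,M(z,z,z,z_2,\dots,z_{2p})\,d\mu(z).
\end{multline*}
Its iteration generates the Feynman series $\sum_j\lambda^jM_j$. Every term
converges absolutely, because each new vertex comes with an integrable kernel
\eqref{K}.

Let $r_{p,n}$ be the supremum of $\lambda^{-n}|M-\sum_{j<n}\lambda^jM_j|$ over the
$2p$ points. For $n\ge1$ we have $r_{0,n}=0$ and
\[
r_{p,n}\le C(2p-1)\,r_{p-1,n}+C\,r_{p+1,n-1}.
\]
By \eqref{gd}, $r_{p,0}\le\alpha^pp!$ for some $\alpha\ge4C$. Induction on $n$ and
then on $p$ gives $r_{p,n}\le\alpha^p(2C\alpha)^n(p+n)!$. By \eqref{rep}, it
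follows that for every observable, every state and every $\lambda>0$,
\begin{equation}\label{gev}
\Bigl|\av F-\sum_{j<n}F_j\lambda^j\Bigr|\le C_F^{\,n+1}\,n!\,\lambda^n,
\end{equation}
where $F_j$ are the Feynman coefficients.

For analyticity we use the loop vertex expansion. Magnen and Rivasseau \cite{MR}
applied it to a single slice of scales. Their operator bound works here for all
scales at once. In the model \eqref{H} write the interaction as
$\frac\lambda8\sum_ip_i(x,\chi_i)^4$, where $i$ labels the cells and $p_i$ is the
integral of $\theta u_1/3$ over the cell. By \eqref{pu}, \eqref{K} and Schur's
test, $\sum_ip_i(\chi_i,h)^2\le C\|h\|^2$. Hence, for complex numbers $c_i$,
\begin{equation}\label{op}
\Bigl\|\sum_ip_ic_i\,\chi_i\otimes\chi_i\Bigr\|\le C\max_i|c_i|.
\end{equation}

Introduce independent standard Gaussian variables $\sigma_i$ and the operator
$T=\sum_i\sqrt{p_i}\,\sigma_i\,\chi_i\otimes\chi_i$. Integration over $x$ gives
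$\av{e^{t\xi(f)}}=\mathcal Z(t)/\mathcal Z(0)$, where
\[
\mathcal Z(t)=\mathsf E_\sigma e^{\cV},\qquad
\cV=-\tfrac12\operatorname{Tr}\ln(1+\imath\sqrt\lambda\,T)
+\tfrac{t^2}2\,(f,\mathcal Rf),\qquad
\mathcal R=(1+\imath\sqrt\lambda\,T)^{-1}.
\]
Since $T$ is real symmetric, $\|\mathcal R\|\le3$ for $|\arg\lambda|<3\pi/4$. The
forest formula \cite{AR,MR} states that, when the series converges absolutely,
\[
\ln\mathcal Z(t)=\sum_{n\ge1}\frac1{n!}\sum_{\mathcal T}\int d\nu_{\mathcal T}
\prod_{\{q,q'\}\in\mathcal T}
\Bigl(\sum_i\partial_{\sigma_i^q}\partial_{\sigma_i^{q'}}\Bigr)
\prod_{q=1}^n\cV(\sigma^q).
\]
Here $\mathcal T$ runs over the trees on $\{1,\dots,n\}$, and $\nu_{\mathcal T}$
is a probability measure on real $\sigma^1,\dots,\sigma^n$ that does not depend on
$\cV$.

Take $\|f\|\le1$ and $|t|\le1$. A vertex of degree $k$ produces at most $2k!$
terms. Each is a product of resolvents and insertions $\chi_i\otimes\chi_i$, taken
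either under the trace or between two factors $f$. Each edge carries $\lambda p_i$
and a sum over $i$.

Root a term at one of its source vertices, and sum from the leaves. A vertex joined
to its parent by the index $i$ has the value
\[
c_i=(\chi_i,\mathcal RO_1\mathcal R\cdots\mathcal R\chi_i)
\quad\text{or}\quad
c_i=(f,\mathcal R\cdots\mathcal R\chi_i)(\chi_i,\mathcal R\cdots\mathcal Rf).
\]
The operators $O_1,\dots$ between the resolvents come from its children and have
the form \eqref{op}. The sum over $i$ passes another such operator to the parent.
By induction the term is at most $C^n|\lambda|^{n-1}$.

There are $(n-2)!/\prod(k_q-1)!$ trees with given degrees $k_q$, and at most $4^n$
degree sequences. Also $\prod k_q\le4^n$. So the number of terms is at most
$C^nn!$. Terms without sources obey the same bound up to a factor $\sum_ip_i$,
apart from the finite term $n=1$, and they cancel in the ratio
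$\mathcal Z(t)/\mathcal Z(0)$.

Thus there is $\lambda_1\in(0,u_0)$ such that $\ln\av{e^{t\xi(f)}}$ extends to a
function that is holomorphic and bounded for
\[
|t|<1,\qquad 0<|\lambda|<\lambda_1,\qquad |\arg\lambda|<3\pi/4,
\]
uniformly in $\theta$ and $\delta$. By Cauchy's formula in $t$ and polarization,
the same is true of each $\av F$ as a function of $\lambda$. Vitali's theorem and
Theorem~\ref{t3} carry this property to the limit.

Fruchard and Zhang \cite{FZ} proved the following. If a bounded holomorphic
function in an open sector obeys an estimate of the form \eqref{gev} on one
interior ray, then it obeys such an estimate on every closed subsector. We apply
this to $|\arg\lambda|\le2\pi/3$. The opening exceeds $\pi$, so Watson's theorem
\cite{Sok} identifies $\av F$ with the Borel sum.

\begin{theorem}\label{t5}
Let $u=\lambda u_1$ with $0\le u_1\le1$. The Feynman series of every Green function
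is finite in all orders and obeys \eqref{gev} for all $\lambda>0$. For small
$\lambda$ it is Borel summable, and its sum is the Green function of the unique
state.
\end{theorem}

\subsection{Gaussian derivative wavelets}

For $g=\lambda a^\nu$ the proofs use the support of $\tilde\psi$ only through the
bound \eqref{K} with one sufficiently large exponent $n=n(d,\nu)$, and its analogue
for test functions. Let $\tilde\psi(k)$ be proportional to $|k|^{2N}e^{-k^2/2}$,
and adjoin the $e_z$ and $\chi_z$ to $\cD$. For $a'\le a$, the product of symbols
$h(q)h'(qa'/a)$ and its derivatives up to order $2N-2$ have $L^1$ norms
$O((a'/a)^{2N-1})$. Integration by parts and \eqref{dist} give \eqref{K} with
$n=N-1$. So for power-law couplings Theorems \ref{t1}--\ref{t5} also hold for these
wavelets, provided $N>n(d,\nu)$.

\section{Conclusion}

A quartic interaction that is local on the affine group needs no renormalization.
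The one-loop observation of \cite{A06} extends to a construction of the measure,
and the threshold that matters is $\nu=d-4$. Above it the short-distance dimension
is canonical, and for $m>0$ and $\nu<d$ the limit is unique at any coupling. At the
threshold the coupling is exactly marginal. Below it the theory still exists, but
the interaction dominates at small scales and the field has dimension $(d+\nu)/4$.

Some questions are left open. We have not proved uniqueness when $u$ is large at
arbitrarily small or arbitrarily large scales. In those cases we have only
subsequential limits and invariant states, all of which obey Theorem~\ref{t2} under
\eqref{slow}. Wavelets with few vanishing moments, such as the Mexican hat, are not
covered. Finally, the states constructed here are Euclidean random fields. We do
not claim that they are reflection positive or that they define a relativistic
theory.

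\end{document}
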